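\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hq}{{\mathbb H}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[HKT metrics on solvmanifolds]{On HKT metrics on solvmanifolds\\
and other aspherical quotients of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf Abstract} We determine which solvmanifolds with an
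invariant hypercomplex structure admit an HKT metric. They are exactly
those which are finitely covered by a nilmanifold with an abelian
hypercomplex structure, and we describe their Lie algebras. This extends
the theorems of Fino--Grantcharov and Barberis--Dotti--Verbitsky on
nilmanifolds. The same classification holds for all compact quotients of
Lie groups which are aspherical or have holomorphically trivial canonical
bundle. In particular every invariant HKT metric on a solvmanifold is
balanced, and a completely solvable HKT solvmanifold is a nilmanifold.

\section{Introduction}

Let $M$ be a manifold of dimension $4n$ with a hypercomplex structure,
that is, with complex structures $J_1,J_2,J_3$ such that
$J_1J_2=-J_2J_1=J_3$. A metric which is Hermitian for all three is called
HKT if its three Bismut connections coincide \cite{HP}. In terms of the
K\"ahler forms $F_a$ this means $\partial(F_2+iF_3)=0$, where $\partial$
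is taken with respect to $J_1$ \cite{GP}. Such metrics are the
quaternionic counterpart of K\"ahler metrics.

Fino and Grantcharov \cite{FG}, building on \cite{DF}, found the first
compact hypercomplex manifolds without HKT metrics. They proved that an
invariant hypercomplex structure on a 2-step nilmanifold admits an HKT
metric only if it is abelian, i.e.\ $[J_aX,J_aY]=[X,Y]$ on the Lie
algebra. Barberis, Dotti and Verbitsky \cite{BDV} extended this to all
nilmanifolds. Their theorem corresponds to the theorem of Benson and
Gordon \cite{BG} that K\"ahler nilmanifolds are tori. In the K\"ahler case
the solvmanifolds are understood as well: they are finite quotients of
complex tori \cite{Has}. This leads to the question {\it Which
solvmanifolds with an invariant hypercomplex structure admit an HKT
metric?}

As far as we know, only partial answers were available. Barberis and Fino
\cite{BF} constructed HKT solvmanifolds whose hypercomplex structure is
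not abelian. Andrada and Barberis \cite{AB} treated almost abelian groups,
where a unimodular HKT structure is hyperk\"ahler. Strong HKT structures
on solvmanifolds are studied in \cite{BFGV}. Gentili and Tardini \cite{GT}
showed that an invariant HKT metric on a solvmanifold is balanced,
provided that the hypercomplex structure is abelian or the canonical bundle
has an invariant holomorphic trivialization. The latter property holds on
all nilmanifolds and is the starting point of \cite{BDV}, but it can fail
on hypercomplex solvmanifolds \cite{AT}.

We answer the question completely, and we do not need to assume that the
group is solvable. Our main result (Theorem \ref{main}) says that {\it a
compact aspherical quotient $\Gamma\backslash G$ with an invariant
hypercomplex structure admits an HKT metric if and only if it is finitely
covered, as a hypercomplex manifold, by a nilmanifold with an abelian
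hypercomplex structure.} In that case $G$ is solvable, and its Lie algebra
is obtained from a nilpotent one by an explicit twist with a torus of
automorphisms. The same list is obtained if asphericity is replaced by the
triviality of a power of the canonical bundle. One of these two hypotheses
is needed, as the Hopf surfaces and $SU(3)$ show. We do not classify the
non-aspherical quotients.

The proof has two steps. If the invariant complex volume form is not
closed, we use the HKT metric to construct a solution of Nahm's equations
in the Lie algebra. When $G$ is contractible, such a solution contradicts
unimodularity. If the form is closed, we recover the twisting torus and
the nilpotent algebra from the family of Lie algebras of $(1,0)$-vectors
attached to the sphere of complex structures.

Section 2 sets up this family, and Sections 3 and 4 contain the two steps.
In Section 5 we return to compact quotients, prove the main theorem, and
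give its consequences and an example.

\section{Invariant HKT structures and the Lie algebras of $(1,0)$-vectors}

Let $M=\Gamma\backslash G$ be a compact quotient of a simply connected Lie
group by a discrete subgroup. Then $G$ is unimodular \cite[Lemma
6.2]{Mil}. Averaging over $M$ projects differential forms onto invariant
forms, and it commutes with $d$ and with invariant complex structures.
Consequently, {\it if an invariant hypercomplex structure on $M$ admits an
HKT metric, then it admits an invariant one}. This is the symmetrization of
\cite[Theorem 2.1 and the proof of Theorem 3.1]{FG}, which goes back to
\cite{Bel}. So we work with a real Lie algebra $\g$ of dimension $4n$,
endowed with a hypercomplex structure and an HKT inner product $g$. We call
it an HKT Lie algebra. We do not assume that $\g$ is unimodular unless we
say so.

Let $E\subset\g_\C$ be the $i$-eigenspace of $J_1$. For $x\in E$ and
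$u=(u_1,u_2)\in\C^2$ put
$$x_u=u_1x+u_2J_2x,\qquad jx=J_2\bar x,\qquad u^*=(\bar u_2,-\bar u_1).$$
The map $x\otimes u\mapsto x_u$ identifies $\g_\C$ with $E\otimes\C^2$, and
the $J_a$ act on the second factor. The map $j:E\to E$ is antilinear,
$j^2=-1$, and $\overline{x_u}=(jx)_{u^*}$. Endomorphisms of $\g$ commuting
with the $J_a$ correspond to endomorphisms of $E$ commuting with $j$, and we
use the same letter for both. For $u\neq0$ the space
$\h_u=\{x_u: x\in E\}$ satisfies $\g_\C=\h_u\oplus\overline{\h_u}$.

Let $\nabla$ be the Obata connection, the unique torsion-free connection
preserving the $J_a$ \cite{Ob}, and let $L_u(x)$ be the restriction of
$\nabla_{x_u}$ to $E$. Then
\begin{equation}\label{br}
[x_u,y_v]=(L_u(x)y)_v-(L_v(y)x)_u .
\end{equation}
Hence $\h_u$ is a subalgebra, isomorphic to $E$ with the bracket
$$[x,y]_u=L_u(x)y-L_u(y)x,$$
and $L_u$ is its representation on $\g_\C/\h_u\cong E$. We write
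$\ad_u x=[x,\cdot\,]_u$. These brackets depend linearly on $u$ and satisfy
\begin{equation}\label{real}
j[x,y]_u=[jx,jy]_{u^*}.
\end{equation}
The hypercomplex structure is abelian if and only if all of them vanish.

We define two linear forms on $\g_\C$, independent of the metric, by
$$\tau(x_u)=\tr\ad_u x,\qquad \sigma(x_u)=\tr L_u(x).$$
By (\ref{br}) and (\ref{real}) they are real on $\g$, and
$$\tr\ad y=\sigma(y)+\tau(y),\qquad \tr\nabla_y=2\sigma(y)\qquad(y\in\g).$$
We abbreviate $\tau_u(x)=\tau(x_u)$, and similarly for other linear forms
on $\g_\C$.

Extend $g$ complex bilinearly and put $\Omega(x,y)=g(J_2x,y)$ for
$x,y\in E$. This is a symplectic form on $E$, and
$\langle x,y\rangle=\Omega(x,jy)=g(x,\bar y)$ is a Hermitian inner product.
We have
$$g(x_u,y_v)=\eps(u,v)\,\Omega(x,y),\qquad \eps(u,v)=u_2v_1-u_1v_2 .$$
We call a 2-form $\xi$ on $E$ {\it real} if
$\xi(jx,jy)=\overline{\xi(x,y)}$, and {\it closed} if it is a cocycle for
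all the brackets $[\ ,\ ]_u$. The form $\Omega$ is real. Since $F_2+iF_3$
restricts to $2\Omega$ on $E$, the HKT condition says that $\Omega$ is a
cocycle for $u=(1,0)$. By (\ref{real}) and linearity in $u$, it is
equivalent to
\begin{equation}\label{coc}
\Omega([x,y]_u,z)+\Omega([y,z]_u,x)+\Omega([z,x]_u,y)=0\qquad\text{for all }u.
\end{equation}

Finally, for $\zeta\in\g$ define $\zeta(u)\in E$ by
$\Omega(\zeta(u),y)=g(\zeta,y_u)$. If $p=\frac12(\zeta-iJ_1\zeta)$, then
\begin{equation}\label{zeta}
\zeta(u)=-u_1jp-u_2p,\qquad
\Omega(\zeta(u),\zeta(v))=\tfrac12\eps(u,v)|\zeta|^2 .
\end{equation}
We denote by $V\in\g$ the vector dual to $\tau$, so that
$\tau_u=\Omega(V(u),\cdot\,)$.

\section{Vanishing of the trace forms on contractible unimodular groups}

We begin with the eigenspaces of a closed real form.

\begin{lemm}\label{eig}
Let $\xi$ be a real closed 2-form on $E$. Then there is an orthogonal
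decomposition $E=\bigoplus_{s\in\R}E_s$ into $j$-invariant subspaces such
that $\xi(x,\cdot\,)=s\,\Omega(x,\cdot\,)$ for $x\in E_s$. Each $E_s$ is a
subalgebra for all the brackets. If $V_s$ is the component of $V$ in
$E_s\otimes\C^2$ and $\{e_i,je_i\}$ is an orthonormal basis of $E_s$, then
\begin{equation}\label{sum}
\sum_i[e_i,je_i]_u=-V_s(u).
\end{equation}
\end{lemm}

\begin{proof}
Write $\xi=\Omega(S\,\cdot\,,\cdot\,)$. Since $\xi$ is real and skew, $S$
commutes with $j$ and is Hermitian. Let $E_s$ be its eigenspaces. The space
$E_s$ is the kernel of the cocycle $\xi-s\Omega$, so it is a subalgebra.
Join the bases of the $E_s$ into a basis $\{e_i,je_i\}$ of $E$. By
(\ref{coc}),
$$\tau_u(z)=\sum_i\big(\Omega([z,e_i]_u,je_i)-\Omega([z,je_i]_u,e_i)\big)
=-\Omega\Big(\sum_i[e_i,je_i]_u,z\Big).$$
So the sum over the whole basis equals $-V(u)$, and (\ref{sum}) is its
component in $E_s$.
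\end{proof}

Since $\tau_u$ vanishes on $[E,E]_u$, the expression $\tau_v([x,y]_u)$ is
skew in $u,v$. So there is a 2-form $\Theta$ on $E$ with
\begin{equation}\label{theta}
\tau_v([x,y]_u)=\eps(u,v)\,\Theta(x,y).
\end{equation}
It is real by (\ref{real}), and it is closed because it is a coboundary for
each $u\ne0$. We apply Lemma \ref{eig} to it. The vectors $\gamma$ below
play the role of the idempotents in the theory of K\"ahler algebras
\cite{GV}. The equations they satisfy are Nahm's equations for a solution
homogeneous in time; compare \cite{AJS}.

\begin{lemm}\label{nahm}
For $\xi=\Theta$ we have $|V_s|^2=s\dim_\C E_s$. In particular, all
eigenvalues of $\Theta$ are non-negative, $V_0=0$, and $\Theta=0$ only if
$\tau=0$. If $s>0$ is an eigenvalue, then $\gamma=V_s/s$ and
$\gamma_a=J_a\gamma$ satisfy
\begin{equation}\label{N}
[\gamma,\gamma_a]+[\gamma_b,\gamma_c]=2\gamma_a
\end{equation}
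for every cyclic permutation $(a,b,c)$ of $(1,2,3)$.
\end{lemm}

\begin{proof}
Apply $\tau_v$ to (\ref{sum}). The left side gives
$\frac12\eps(u,v)\,s\dim_\C E_s$ by (\ref{theta}). The right side gives
$-\Omega(V_s(v),V_s(u))=\frac12\eps(u,v)|V_s|^2$ by (\ref{zeta}). This
proves the first assertions.

Let $s>0$. On $E_s$ we have $\Omega(\gamma(v),\cdot\,)=\tau_v/s$, so
$$\Omega(\gamma(v),[x,y]_w)=\eps(w,v)\,\Omega(x,y)\qquad(x,y\in E_s).$$
Together with (\ref{coc}) this gives, for $y\in E_s$,
\begin{align*}
\Omega([\gamma(u),\gamma(v)]_w,y)
&=\Omega(\gamma(u),[\gamma(v),y]_w)+\Omega(\gamma(v),[y,\gamma(u)]_w)\\
&=\eps(w,u)\,\Omega(\gamma(v),y)-\eps(w,v)\,\Omega(\gamma(u),y).
\end{align*}
Take $u=(0,-1)$ and $v=(-1,0)$, so that $\gamma(u)=p$ and $\gamma(v)=jp$,
where
$$2p=\gamma-i\gamma_1,\qquad 2jp=\gamma_2-i\gamma_3.$$
Since $E_s$ is a subalgebra on which $\Omega$ is non-degenerate, we obtain
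$[p,jp]_w=w_1jp+w_2p$, that is, $[p_w,(jp)_w]=(w_1jp+w_2p)_w$. The
coefficients of $w_1^2$ and $w_1w_2$ are
$$[p,jp]=jp,\qquad -[p,\bar p]+[\overline{jp},jp]=p-\bar p .$$
The first equation is (\ref{N}) for $a=2,3$, and the second is (\ref{N})
for $a=1$.
\end{proof}

Recall that a simply connected Lie group is contractible if and only if the
Levi factor of its Lie algebra is a sum of copies of $\fsl(2,\R)$, possibly
zero. In that case we also call the Lie algebra contractible.

\begin{lemm}\label{ineq}
If $\g$ is contractible and $\gamma\in\g$ satisfies (\ref{N}), then
$\tr\ad\gamma\ge2\tau(\gamma)$.
\end{lemm}

\begin{proof}
First we show that the subalgebra $\m$ generated by
$\gamma,\gamma_1,\gamma_2,\gamma_3$ is solvable. It is enough to check this
for its image in each factor $\fsl(2,\R)$ of the quotient of $\g$ by its
radical. Let $B$ be the Killing form of such a factor, and keep the same
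names for the images. By (\ref{N}),
$$[\gamma-i\gamma_a,\gamma_b-i\gamma_c]=2(\gamma_b-i\gamma_c),$$
so $\gamma_b-i\gamma_c$ is $B$-null. Hence the Gram matrix of
$\gamma_1,\gamma_2,\gamma_3$ is scalar. As $B$ has signature $(2,1)$, this
matrix is zero, and the $\gamma_a$ span a space of dimension at most one.
They therefore commute, and (\ref{N}) becomes
$[\gamma,\gamma_a]=2\gamma_a$. So the image of $\m$ is solvable.

By (\ref{N}), the subalgebra $\m_1$ generated by
$\gamma_1,\gamma_2,\gamma_3$ lies in $[\m,\m]$, hence it is nilpotent.
Moreover, $\ad\gamma$ preserves $\m_1$ and induces twice the identity on
$\m_1/[\m_1,\m_1]$. So the eigenvalues of $\ad\gamma$ on $\m_1$ are
positive even integers.

For $t\in\R$ let $U^t\subset\g_\C$ be the sum of the generalized
eigenspaces of $\ad\gamma$ whose eigenvalues have real part at least $t$.
Then $[U^t,U^{t'}]\subset U^{t+t'}$ and $\gamma_1\in U^2$. Put
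$X=\gamma-i\gamma_1\in E$. The operator $\ad X$ preserves every $U^t$, and
it has the same eigenvalues as $\ad\gamma$ on $U^t$ and on $\g_\C/U^t$.
Thus $U^t$ is also the sum of the generalized eigenspaces of $\ad X$ with
real part at least $t$. Since $\ad X$ preserves $E$, the number of
eigenvalues of $\ad X|_E$ with real part at least $t$ is $\dim(E\cap U^t)$.
The space $U^t$ is invariant under conjugation and $E\cap\bar E=0$, so
$$\dim U^t\ge2\dim(E\cap U^t)\qquad\text{for all }t.$$
List the real parts of the $4n$ eigenvalues of $\ad\gamma$ in decreasing
order. Do the same for $\ad X|_E$, counting each eigenvalue twice. By the
last inequality the first list dominates the second term by term. Summing,
we get $\tr\ad\gamma\ge2\operatorname{Re}\tau(X)=2\tau(\gamma)$.
\end{proof}

\begin{teo}\label{vanish}
On a contractible HKT Lie algebra we have $g(\sigma,\tau)\ge|\tau|^2$. If
the algebra is also unimodular, then $\sigma=\tau=0$.
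\end{teo}

\begin{proof}
For each eigenvalue $s>0$ of $\Theta$, Lemmas \ref{nahm} and \ref{ineq}
give $\sigma(V_s)\ge\tau(V_s)$. Since $V=\sum_{s>0}V_s$, we get
$\sigma(V)\ge\tau(V)$, which is the stated inequality. In the unimodular
case $\sigma=-\tau$, so both forms vanish.
\end{proof}

\section{HKT Lie algebras with vanishing trace forms}

We first describe the algebras which will occur. Let $(\n,[\ ,\ ]_0)$ be a
nilpotent Lie algebra with an abelian hypercomplex structure and a
compatible inner product. Let $\rho$ be a linear map from $\n$ to its
derivations. Suppose that the values of $\rho$ are skew-symmetric, commute
with the $J_a$ and with each other, and that
$$\rho([x,y]_0)=0,\qquad \rho(\rho(x)y)=0\qquad(x,y\in\n).$$
Then the elements $\rho(x)+x$ form a subalgebra of the solvable algebra
$\rho(\n)\ltimes\n$. Its bracket, transported to the vector space $\n$, is
\begin{equation}\label{mod}
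[x,y]=[x,y]_0+\rho(x)y-\rho(y)x .
\end{equation}
Following the terminology of \cite{GW}, we call this solvable Lie algebra,
with the same $J_a$ and the same inner product, a {\it modification} of
$\n$. The construction of \cite{BF}, applied to a nilpotent algebra with an
abelian structure, gives algebras of this kind.

\begin{teo}\label{struct}
Every modification is an HKT Lie algebra with $\sigma=\tau=0$. Conversely,
every HKT Lie algebra with $\sigma=\tau=0$ is a modification of a nilpotent
Lie algebra with an abelian hypercomplex structure. The eigenvalues of
$\ad x$ are those of $\rho(x)$, and in particular they are purely
imaginary.
\end{teo}

The first assertion is a direct check. Extend $\rho$ complex linearly. For
the bracket (\ref{mod}) each $\h_u$ is a subalgebra, with
\begin{equation}\label{pen}
[x,y]_u=\rho(x_u)y-\rho(y_u)x .
\end{equation}
Since $\rho(x_u)$ is a symplectic endomorphism of $E$, condition
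(\ref{coc}) holds. The operators $[x,\cdot\,]_0$ and $\rho(x)$ are
traceless, and $y\mapsto\rho(y)x$ has square zero. Hence $\tr\ad=0$. In the
same way (\ref{pen}) gives $\tau=0$.

For the rest of the section $\g$ is an HKT Lie algebra with
$\sigma=\tau=0$. The first lemma is the standard completeness criterion for
left-symmetric algebras \cite{Hel}. We include the proof.

\begin{lemm}\label{compl}
For all $u$ and all $q\in E$, the map $\Psi_q(y)=y+L_u(y)q$ is an
automorphism of the vector space $E$. The algebra $(E,[\ ,\ ]_u)$ is
solvable.
\end{lemm}

\begin{proof}
The affine vector fields $Y_y(q)=\Psi_q(y)$ on $E$ satisfy
$[Y_x,Y_y]=-Y_{[x,y]_u}$ and $\operatorname{div}Y_y=\sigma_u(y)=0$. For a
basis $b_1,\dots,b_{2n}$ of $E$ we have
$$Y_{b_1}\wedge\dots\wedge Y_{b_{2n}}=\det\Psi_q\cdot b_1\wedge\dots\wedge b_{2n}.$$
The Lie derivative of the left side along $Y_y$ vanishes, since
$\tau_u(y)=0$. Hence $Y_y(\det\Psi_q)=0$. The fields $Y_y$ span the tangent
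spaces near $q=0$, so the polynomial $\det\Psi_q$ is identically $1$.

The inclusion of a Levi subalgebra into $E$ is a 1-cocycle for the
representation $L_u$. By Whitehead's lemma it has the form
$y\mapsto-L_u(y)q$ for some $q$. So the Levi subalgebra lies in
$\ker\Psi_q=0$.
\end{proof}

The last step of the next proof is the argument of \cite{BG,BDV}.

\begin{lemm}\label{der}
The subspace $D=[E,E]_u$ does not depend on $u\neq0$. It is $j$-invariant,
and it is abelian for all the brackets.
\end{lemm}

\begin{proof}
Let $F\subset E$ be a $j$-invariant subspace which is a unimodular
subalgebra for all the brackets. We claim that $[F,F]_u$ is independent of
$u\ne0$. By (\ref{real}) it is then $j$-invariant.

Let $d_w$ be the Chevalley--Eilenberg differential of $(F,[\ ,\ ]_w)$. It
is linear in $w$, so $d_ud_{u^*}=-d_{u^*}d_u$. Suppose that $\alpha\in F^*$
and $d_u\alpha=0$. Then $\eta=d_{u^*}\alpha$ is closed. By (\ref{real}),
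the form $\eta'(x,y)=\overline{\eta(jx,jy)}$ is closed too, and it equals
$d_u(\overline{\alpha\circ j})$. So each of the forms $\xi=\eta+\eta'$ and
$\xi=i(\eta-\eta')$ is real and closed, and is a sum of forms $d_w\beta$.

The proof of Lemma \ref{eig} uses only $j$, $\Omega$ and the brackets, so
it applies to $F$. There the sums (\ref{sum}) vanish, by unimodularity.
Hence for every eigenspace $F_s$ of $\xi$ we have
$$\tfrac12s\dim_\C F_s=\sum_i\xi(e_i,je_i)=0.$$
Thus both forms $\xi$ vanish, and $\eta=0$. Since $u,u^*$ span $\C^2$, we
get $d_w\alpha=0$ for all $w$. This proves the claim.

The claim for $F=E$ gives the first two assertions. By Lemma \ref{compl},
$D$ is nilpotent for each bracket, so the claim applies to $F=D$ as well.
Therefore $[D,D]_u$ is $j$-invariant, and $\Omega$ is non-degenerate on it.
If it were non-zero, it would contain a non-zero central element $z$ of
$D$. But $\Omega([D,D]_u,z)=0$ by (\ref{coc}), a contradiction.
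\end{proof}

Let $A$ be the orthogonal complement of $D$ in $E$. It is the same for
$\Omega$ and for $\langle\ ,\ \rangle$. For $x\in A$, (\ref{coc}) gives
$$\Omega([x,y]_u,z)=\Omega([x,z]_u,y).$$
So $\ad_ux$ is symplectic, and taking $z\in A$ we see that $[A,A]_u=0$.
Define a linear map $\rho:\g_\C\to\mathfrak{sp}(E,\Omega)$ by
$$\rho(x_u)=\ad_ux\quad(x\in A),\qquad \rho(x_u)=0\quad(x\in D).$$
Then (\ref{pen}) holds for all $x,y\in E$. By (\ref{real}) we have
$\rho(\bar y)=j\rho(y)j^{-1}$, and since $\rho(y)$ is symplectic, its
Hermitian adjoint is $\rho(y)^*=-\rho(\bar y)$. In particular, for $y\in\g$
the endomorphism $\rho(y)$ of $\g$ is skew-symmetric and commutes with the
$J_a$.

\begin{lemm}\label{comm}
The operators $\rho(y)$, $y\in\g_\C$, commute.
\end{lemm}

\begin{proof}
Since $[A,A]_u=0$, we have $[\rho(x_u),\rho(y_u)]=0$ for all $x,y\in E$.
The coefficient of $u_1u_2$ shows that $C(x,y)=[\rho(x),\rho(J_2y)]$ is
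symmetric in $x,y$. Let $b_k$ run through an orthonormal basis
$\{e_i,je_i\}$ of $E$. The operators $B_k=\rho(b_k)$ commute, and
$B_k^*=\rho(J_2jb_k)$. Thus
$$\sum_k[B_k,B_k^*]=\sum_i\big(C(e_i,je_i)-C(je_i,e_i)\big)=0.$$
For commuting operators, expanding the traces gives
$\|[B_k,B_l^*]\|^2=\tr([B_k,B_k^*][B_l,B_l^*])$. Summing over $k,l$, we
find $[B_k,B_l^*]=0$. The $B_k$ and $B_k^*$ span $\rho(\g_\C)$.
\end{proof}

So $E=\bigoplus_\chi E^\chi$, where $\rho(y)$ acts on $E^\chi$ as the
scalar $\chi(y)$. Since $\rho$ annihilates $A$ and its images span $D$, we
have $E^0=A$ and $D=\bigoplus_{\chi\ne0}E^\chi$. The weights $\chi$ are
imaginary on $\g$ and vanish on $D\otimes\C^2$. An imaginary form which
vanishes on $\h_u$ also vanishes on $\overline{\h_u}$. Hence
\begin{equation}\label{inj}
\text{for $u\ne0$, a linear form of this kind is determined by }\chi_u|_A .
\end{equation}

We now show that the Obata connection respects this decomposition. For a
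single $u$, the first half of the proof is the familiar construction of the
canonical decomposition of a complete left-symmetric algebra; see
\cite{Bu}. The second half uses the dependence on $u$.

\begin{lemm}\label{grad}
For $x\in A$, the operator $L_u(x)$ preserves $E^\chi$ and has there the
single eigenvalue $\chi_u(x)$. Moreover,
$L_u(E^\chi)E^{\chi'}\subset E^{\chi+\chi'}$.
\end{lemm}

\begin{proof}
Fix $u\ne0$ and write $L=L_u$. The operators $L(x)$, $x\in A$, commute. Let
$E=\bigoplus_{\psi\in A^*}W^\psi$ be their generalized weight
decomposition, and let $P$ be the projection onto
$W'=\bigoplus_{\psi\ne0}W^\psi$ along $W^0$. Choose $x_0\in A$ such that
$L(x_0)$ is invertible on $W'$, and define $q\in W'$ by $L(x_0)q=-Px_0$.
For $x\in A$ we have $L(x)x_0=L(x_0)x$, so
$$L(x_0)\big(Px+L(x)q\big)=L(x)\big(Px_0+L(x_0)q\big)=0 .$$
Hence $Px+L(x)q=0$, which means that $\Psi_q(A)\subset W^0$. This property
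characterizes $q$ among the vectors of $W'$, so $q$ does not depend on
$x_0$.

For $x\in A$ and $y\in E^\chi$ we have $[L(x),L(y)]=\chi_u(x)L(y)$, so
\begin{equation}\label{shift}
L(y)W^\psi\subset W^{\psi+\chi_u}.
\end{equation}
The identity $\Psi_q([x,y]_u)=L(x)\Psi_q(y)-L(y)\Psi_q(x)$ now gives
$$(L(x)-\chi_u(x))\Psi_q(y)=L(y)\Psi_q(x)\in W^{\chi_u}\qquad\text{for all }x\in A.$$
Therefore $\Psi_q(y)\in W^{\chi_u}$. The map $\Psi_q$ is bijective by Lemma
\ref{compl}, and the forms $\chi_u|_A$ are distinct by (\ref{inj}). So the
weights of $L|_A$ are exactly the $\chi_u$, and
$W^{\chi_u}=\Psi_q(E^\chi)$.

Now let $u$ vary in $\C^2\setminus\{0\}$. Near a given point we can use one
vector $x_0$ with $\chi_u(x_0)\ne0$ for all weights $\chi\ne0$. The
non-zero eigenvalues of $L_u(x_0)$ then stay away from zero, so the
spectral projection $P(u)$ is holomorphic in $u$. Hence so is
$$q(u)=-\big(L_u(x_0)+1-P(u)\big)^{-1}P(u)x_0 .$$
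Since $L_{tu}=tL_u$, we have $q(tu)=t^{-1}q(u)$. By Hartogs' theorem $q$
extends holomorphically to the origin, and homogeneity forces $q=0$. Thus
$\Psi_q$ is the identity and $W^{\chi_u}=E^\chi$. The last assertion
follows from (\ref{shift}) and (\ref{inj}).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{struct}]
Put $\g^\chi=E^\chi\otimes\C^2$. By Lemma \ref{grad} and (\ref{br}) we have
$[\g^\chi,\g^{\chi'}]\subset\g^{\chi+\chi'}$. So $\ft=\rho(\g)$ is an
abelian algebra of derivations of $\g$.

The subalgebra $\g^0$ is the sum of the two abelian subalgebras $A$ and
$\bar A$, so it is solvable \cite{Pet}. For $x\in A$, the operator
$\ad x_u$ acts on $\g^\chi\cap\h_u$ as the scalar $\chi(x_u)$, and on the
quotient of $\g^\chi$ by this subspace as $L_u(x)$. So $\chi(x_u)$ is its
only eigenvalue on $\g^\chi$. The elements $x_u$ span $\g^0$, and by Lie's
theorem $\chi(y)$ is the only eigenvalue of $\ad y$ on $\g^\chi$ for every
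$y\in\g^0$. Thus $\g^0$ is a Cartan subalgebra of $\g_\C$, and the
$\g^\chi$ are its root spaces.

We claim that $\g$ is solvable. Otherwise, let $\pi$ be the projection of
$\g_\C$ onto its non-zero semisimple quotient by the radical. Then
$\pi(\g^0)$ is a Cartan subalgebra of the quotient. So for some $\chi\ne0$
the spaces $\pi(\g^{\chi})$ and $\pi(\g^{-\chi})$ are opposite root lines,
and they do not commute. For generic $u$ these lines are the images of
$E^\chi\otimes u$ and $E^{-\chi}\otimes u$. But these two spaces commute,
because $D$ is abelian. This proves the claim.

Apply Lie's theorem to the solvable algebra $\ft\ltimes\g$ acting on
$\g_\C$. Its weights are characters, so they vanish on
$\g^\chi\subset[\g_\C,\g_\C]$ for $\chi\ne0$. On $\ft_\C\oplus\g^0$ they
have just been computed. It follows that for $x,y\in\g$ the eigenvalues of
$\rho(y)+\ad x$ are the numbers $\chi(x+y)$. In particular, $\ad x$ and
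$\rho(x)$ have the same eigenvalues, each $\chi$ is a character of $\g$,
and $\ad x-\rho(x)$ is nilpotent. Hence $\rho([\g,\g])=0$. Also
$\rho(\ft\g)=0$, because $\ft\g\subset D\otimes\C^2$.

The map $B+x\mapsto B+\rho(x)$ is therefore a homomorphism from
$\ft\ltimes\g$ to $\ft$. Its kernel $\n=\{x-\rho(x):x\in\g\}$ is an ideal,
and it is nilpotent by Engel's theorem. If we identify $\n$ with the vector
space $\g$, its bracket is
$$[x,y]_0=[x,y]-\rho(x)y+\rho(y)x,$$
and $\ft$ acts on it by derivations. By (\ref{pen}) each $\h_u$ is abelian
for $[\ ,\ ]_0$, so the $J_a$ form an abelian hypercomplex structure on
$\n$. Finally $\rho([x,y]_0)=0$. Thus $\g$ is a modification of $\n$.
\end{proof}

\section{Aspherical quotients which admit an HKT metric}

We use Auslander's extension of Bieberbach's theorem \cite{Aus}: {\it if
$N$ is a simply connected nilpotent Lie group, $K$ is a compact group of
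automorphisms of $N$, and $\Gamma\subset N\rtimes K$ is discrete and
cocompact, then $\Gamma\cap N$ is a lattice of $N$ and has finite index in
$\Gamma$.} The link with Section 4 is the following.

\begin{lemm}\label{group}
Let $\g$ be a modification of $\n$, and let $G$ and $N$ be the simply
connected groups with their left-invariant HKT structures. Let $T$ be the
torus of automorphisms of $N$ which is the closure of $\exp\rho(\n)$. Then
there is a triholomorphic isometry $G\to N$ which transforms the left
translations of $G$ into elements of $N\rtimes T$.
\end{lemm}

\begin{proof}
The group $N\rtimes T$ preserves the HKT structure of $N$. The map
$x\mapsto\rho(x)+x$ integrates to a homomorphism $G\to N\rtimes T$. The
orbit map $G\to N$ through the identity is equivariant, and its
differential at the identity is the identity map. So it is a triholomorphic
local isometry. As $G$ is complete and $N$ is simply connected, it is a
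diffeomorphism.
\end{proof}

\begin{teo}\label{main}
Let $M=\Gamma\backslash G$ be a compact quotient of a simply connected Lie
group, with an invariant hypercomplex structure. The following are
equivalent:

(a) $M$ is aspherical and admits an HKT metric;

(b) $M$ admits an HKT metric, and some positive power of the canonical
bundle of $(M,J_1)$ is holomorphically trivial;

(c) for some compatible inner product, $\g$ is a modification of a
nilpotent Lie algebra with an abelian hypercomplex structure;

(d) $M$ is finitely covered, as a hypercomplex manifold, by a nilmanifold
with an abelian hypercomplex structure.

In particular, a solvmanifold admits an HKT metric compatible with a given
invariant hypercomplex structure if and only if (c) or (d) holds.

Under these conditions $G$ is solvable, $\Gamma$ is virtually nilpotent,
the Obata holonomy lies in $SL(n,\Hq)$, and every invariant HKT metric is
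balanced.
\end{teo}

\begin{proof}
In (a) and (b) we may take the metric to be invariant, and $\g$ is
unimodular. If (a) holds, then $G$ is contractible, and (c) follows from
Theorems \ref{vanish} and \ref{struct}.

Let $\Phi$ be a non-zero invariant $(2n,0)$-form for $J_1$. Since
$\sigma(\bar x)$ is the trace of $\ad\bar x$ on $\g_\C/\bar E$ for
$x\in E$, we have
\begin{equation}\label{can}
d\Phi=-\sigma^{0,1}\wedge\Phi .
\end{equation}
If (c) holds, then $M$ is HKT and $\sigma=0$, so $\Phi$ is holomorphic.
This gives (b).

Assume (b), and let $f\Phi^{\otimes k}$ be holomorphic and nowhere zero.
Then $\bar\partial f=kf\sigma^{0,1}$ by (\ref{can}). Since $\sigma$
vanishes on $[E,E]$, we have $\partial\sigma^{1,0}=0$, and so
$$d\bar\partial\log|f|^2=k\,d(\sigma^{0,1}-\sigma^{1,0})=ik\,d(\sigma\circ J_1).$$
Averaging sends $\bar\partial\log|f|^2$ to zero. Hence
$\tau\circ J_1=-\sigma\circ J_1$ vanishes on $[\g,\g]$. By (\ref{br}), for
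$x,y\in E$,
$$[x,J_2y]+[J_2x,y]=J_2[x,y]_{(1,0)}+[x,y]_{(0,1)},$$
and by (\ref{theta}) the value of $\tau\circ J_1$ on this vector is
$2i\Theta(x,y)$. So $\Theta=0$. By Lemma \ref{nahm} we get $\tau=0$, hence
also $\sigma=0$, and (c) follows from Theorem \ref{struct}.

If (c) holds, then by Lemma \ref{group} the group $\Gamma$ becomes a
discrete cocompact subgroup of $N\rtimes T$. By Auslander's theorem,
$(\Gamma\cap N)\backslash N$ is a nilmanifold which finitely covers $M$.
This gives (d). If (d) holds, then $M$ is aspherical and the covering
nilmanifold is HKT. The HKT condition is linear in the metric, so summing
over the sheets gives an HKT metric on $M$. Thus (a) holds.

Finally, modifications are solvable, and $\Gamma$ is virtually nilpotent by
(d). Since $\tr\nabla=2\sigma=0$, the invariant volume form is parallel for
the Obata connection, so the holonomy lies in $SL(n,\Hq)$. For every
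invariant HKT metric the form $(F_2+iF_3)^n$ is holomorphic by (\ref{can}),
and this is equivalent to the balanced condition \cite{V}.
\end{proof}

When the eigenvalues of $\ad$ are real, the statement of \cite{FG,BDV}
survives without change.

\begin{cor}
Let $M=\Gamma\backslash G$ be a solvmanifold with an invariant hypercomplex
structure.

(i) If $G$ is completely solvable, then $M$ admits an HKT metric if and
only if $G$ is nilpotent and the hypercomplex structure is abelian.

(ii) If the hypercomplex structure is abelian, then $G$ is nilpotent.
\end{cor}

\begin{proof}
Every compatible inner product for an abelian structure satisfies
(\ref{coc}), so it is HKT. By Theorems \ref{vanish} and \ref{struct}, it
remains to see that $\rho=0$ in both cases. In (i) the eigenvalues of the
skew-symmetric operator $\rho(x)$ are those of $\ad x$, so they are real
and hence zero. In (ii) we have $D=0$ and $\ad_u=0$.
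\end{proof}

The inequality in Theorem \ref{vanish} also covers quotients by groups
which do not consist of translations. Here unimodularity is not known in
advance.

\begin{teo}
Let $G$ be a contractible Lie group with a left-invariant HKT structure.
Let $\Gamma$ be a group of triholomorphic isometries of $G$ acting freely
and properly discontinuously, with compact quotient $M$. Then $G$ is
unimodular and solvable, and $M$ is finitely covered by a nilmanifold with
an abelian hypercomplex structure.
\end{teo}

\begin{proof}
The Riemannian volume form satisfies
$\nabla\mathrm{vol}=-2\sigma\otimes\mathrm{vol}$, so $\sigma$ descends to
$M$. The divergence of a left-invariant field $y$ is the constant
$-\tr\ad y$. Integrating the divergence of the field dual to $\sigma$ over
$M$, we get $|\sigma|^2+g(\sigma,\tau)=0$. By Theorem \ref{vanish},
$\sigma=\tau=0$. So $\g$ is a modification, and Lemma \ref{group}
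identifies $G$ with $N$ as an HKT manifold. The isometry group of a
left-invariant metric on $N$ is $N\rtimes K$, where $K$ is a compact group
of automorphisms \cite{W}. Now apply Auslander's theorem.
\end{proof}

The finite covering in Theorem \ref{main} cannot be omitted. For an
example, let $\n=\Hq^3$, with the $J_a$ given by left multiplication, and
put
$$[x,y]_0=\big(0,\,0,\,g(x_2i,y_2)\big),\qquad
\rho(x)y=\tfrac{\pi}{2}\operatorname{Re}(x_1)\,(0,\,y_2i,\,0).$$
The hypercomplex structure is abelian for $[\ ,\ ]_0$, and $\rho$ defines a
modification. Its group is $G=\Hq\ltimes N'$, where $N'$ corresponds to the
last two summands. Let $\Lambda\subset\Hq$ be the lattice of quaternions
with integer coordinates. In exponential coordinates
$\Lambda\times\frac12\Lambda$ is a lattice of $N'$, and
$\Gamma=\Lambda\ltimes(\Lambda\times\frac12\Lambda)$ is a lattice of $G$.
The element $1$ of the first factor acts on the second by an automorphism
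of order four, so $\Gamma$ is not nilpotent. Thus $\Gamma\backslash G$ is
an HKT solvmanifold which is not homotopy equivalent to a nilmanifold.

\begin{remark}
Both hypotheses in the second assertion of Theorem \ref{vanish} are needed.
The Lie algebra $\R\ltimes\R^3$ of real hyperbolic 4-space is solvable and
HKT \cite{AB}, but not unimodular. The Lie algebras of $S^1\times S^3$ and
$SU(3)$ are unimodular and HKT \cite{GP}, but not contractible. In all
three cases $\tau\ne0$.
\end{remark}

\begin{remark}
Let $\Gamma\backslash G$ be an HKT quotient which is not aspherical. By
Theorem \ref{main} no positive power of its canonical bundle is trivial. By
Lemma \ref{nahm} the form $\Theta$ is semipositive and non-zero. As the
proof of Theorem \ref{main} shows, $\Theta$ is a component of the
Chern--Ricci form; compare the quaternionic Bott--Chern class of
\cite{FuG}. The homogeneous structures of Joyce \cite{J}, whose invariant
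HKT metrics are described in \cite{BM}, are examples. We expect that the
Levi factor of $G$ is always compact and that $\Gamma$ is always virtually
nilpotent, but we have not proved this.
\end{remark}

\end{document}
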